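\documentclass[twoside]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E\,}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{A strong renewal theorem for exchangeable coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the probability that a coalescent started with $n$ particles ever
has exactly $k$ particles. A strong renewal theorem is proved as $k$ and
$n-k$ grow, with no assumption of regular variation and with simultaneous
multiple collisions allowed. The scale in its smoothing condition is shown
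to be optimal.
\end{abstract}
\noindent
{\large Keywords:} $\Lambda$-coalescent, $\Xi$-coalescent, Green kernel,
strong renewal theorem.
\vskip0.3cm
\noindent
{\large 2020 Mathematics Subject Classification:} 60J90, 60K05

\section{Introduction}

Let $x=(x_1\ge x_2\ge\dots\ge0)$ be a sequence with $|x|=\sum_i x_i\le1$.
In an {\it $x$-event} every particle of a system independently receives
colour $i$ with probability $x_i$, or stays blank with probability $1-|x|$,
and then the particles of each colour merge into one. In an exchangeable
coalescent, or $\Xi$-coalescent \cite{MS,SchXi}, such events arrive with
intensity $\nu(dx)$, and in addition each pair of particles merges at some
rate $a\ge0$. We treat the binary part as a component of $\nu$ located at
$|x|=0$, so an integral $\int F(x)\,\nu(dx)$ includes the term
$a\lim_{s\downarrow0}s^{-2}F(s,0,0,\dots)$. The $\Lambda$-coalescents of
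Pitman and Sagitov \cite{Pitman,Sagitov} are those with a single colour,
$\nu(dx)=x_1^{-2}\Lambda(dx_1)$.

\par The number of particles is a decreasing Markov chain. Let $\la_b$ be
its jump rate in state $b$, and $\gamma_b$ its mean rate of decrease. The
{\it Green kernel} $g(n,k)$ is the probability that the chain started at $n$
visits $k$. It determines the law of the set of visited states, and in
particular of the number of collisions. Since the mean jump from $k$ is
$\gamma_k/\la_k$, renewal theory suggests that
\begin{equation}\label{eq:guess}
g(n,k)\approx\la_k/\gamma_k .
\end{equation}

\par The local results of this kind that we know concern
$\Lambda$-coalescents with power-like $\Lambda$. Gnedin and Yakubovich
\cite[Lemma~5 of the first arXiv version]{GY} assume
$\Lambda([0,s])=As^\alpha+O(s^{\alpha+\varsigma})$ with $0<\alpha<1$, and
state that $g(n,k)\to1-\alpha$ when $n-k\to\infty$ and $k\ge n^\upsilon$, for
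some $\upsilon<1$. They bound the jumps stochastically by those of two random
walks. Such bounds control passage times, but do not by themselves order the
probabilities of hitting a given site. Berestycki, Berestycki and
Schweinsberg \cite{BBS} obtain the same limit for $n=\infty$ when $\Lambda$
has a power-like density. M\"ohle \cite{MoBS,MoBeta} and H\'enard
\cite{Henard} find exact formulas in the beta$(\alpha,2-\alpha)$ family. For
general $\Lambda$, Kersting, Schweinsberg and Wakolbinger \cite{KSW} give
conditions for $g(n,k)$ to converge with $k$ fixed, and the laws of large
numbers of Diehl and Kersting \cite{DK} are versions of \eqref{eq:guess}
averaged over $k$. Korshunov's renewal theorem for Markov chains
\cite{Korshunov} needs jumps that converge in law and have an integrable
majorant. In a general coalescent both properties may fail.

\par We prove a local theorem in both variables without any assumption of
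regular variation. Let $\gamma_b[\eps]$ be the part of $\gamma_b$ due to
events with $|x|\le\eps$. Our main result (Theorem~\ref{thm:main}) is
\begin{equation}\label{eq:main}
g(n,k)\sim\frac{\la_k}{\gamma_k[\eps]}\,,\qquad
\eps=\min\Bigl\{\frac12,\frac{n-k}{n}\Bigr\}.
\end{equation}
A truncated mean appears in the same way in Erickson's theorem for random
walks \cite{Erickson}; see \cite{CD} for the strong renewal theorem in that
setting. Two conditions on $(n,k)$ are needed. Events of size comparable with
$\eps$ must be rare, and events of size $o(\sqrt{\eps/k})$ must supply a
positive fraction of $\gamma_n[\eps]$. The square root cannot be improved
(Proposition~\ref{prop:sharp}).

\par When $\Lambda([0,s])$ varies regularly with index $0\le\alpha<1$, or is
asymptotically linear, the two conditions hold whenever $k$ and $n-k$ tend to
infinity (Corollary~\ref{cor:rv}). If there is no dust, that is if
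$\gamma_b/b\to\infty$, and we let $n\to\infty$ first, then both conditions
disappear and \eqref{eq:guess} holds with an explicit error
(Theorem~\ref{thm:inf}).

\par Throughout the paper we suppose that, for some integer $p$,
\begin{equation}\label{ass:R}
0<\int|x|^2\,\nu(dx)<\infty,\qquad
\int_{\{x_p>0,\ |x|>1/2\}}\frac{\nu(dx)}{(1-|x|)^2}<\infty .
\end{equation}
The first part is Limic's regularity condition \cite{Limic}. The second
restricts events that send nearly all large states to about the same level.
Both hold for every nontrivial coalescent with a bounded number of colours,
so for $\Lambda$-coalescents \eqref{ass:R} is no restriction. For $n\ge2k$ we
also need
\begin{equation}\label{ass:T}
\sum_{j\ge2}\frac{\nu\{|x|\ge1-1/j\}}{\gamma_j}<\infty .
\end{equation}
This holds if $\sum 1/\gamma_j<\infty$, which is Schweinsberg's criterion for
a $\Lambda$-coalescent to come down from infinity \cite{SchCDI}. It also
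holds if $\log(1-|x|)$ is $\nu$-integrable over $\{|x|>1/2\}$.

\par We do not compare the chain with a random walk. Instead we show that
exchangeability alone makes $n\mapsto g(n,k)$ smooth on the scale
$\sqrt{n(n-k)/k}$. Next, the weights $1/\gamma_b[\eps]$ are almost invariant
for the chain, which identifies a local average of the Green kernel. A
contraction argument then passes from the average to a single value.

\section{The number of particles}\label{sec:chain}

Colour an infinite sequence of particles as in an $x$-event. Let $J(c)$ be
the number of particles left of the first $c$ after merging, and $V_c$ the
number of colours used at least twice among these $c$. The number of
particles $N_t$ in the coalescent jumps from $c$ to $b<c$ at the rate
\[
Q(c,b)=\int\prob[J(c)=b]\,\nu(dx),
\]
and $\la_c=\sum_bQ(c,b)$. For $k\ge2$ the mean time spent at $k$ is
$G(n,k):=g(n,k)/\la_k$.

We have $\gamma_b=\int\gamma_b(x)\,\nu(dx)$, where
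$\gamma_b(x)=\ex[b-J(b)]=\sum_i(bx_i-1+(1-x_i)^b)$. For $b\ge2$ put
\begin{equation}\label{eq:d}
d_b(x)=\frac{\ex V_b}{b(b-1)}=\sum_i\int_0^{x_i}s(1-s)^{b-2}\,ds .
\end{equation}
Summing the geometric series gives
\begin{equation}\label{eq:sumd}
\frac{\gamma_b(x)}b=\sum_{j=2}^bd_j(x),\qquad \sum_{j\ge2}d_j(x)=|x|
\end{equation}
(compare \cite[Lemma~1]{DK}). In the weak sense, $d_b(x)$ and
$\gamma_b(x)/(b(b-1))$ decrease with $b$, while $b(b-1)d_b(x)$ and
$\gamma_b(x)/b$ increase. Also $\gamma_b(x)\le\min\{b|x|,b^2|x|^2\}$. These
facts will be used without comment.

Let $S_b=\inf\{c:J(c)=b\}$, $\Delta_b=S_b-b$ and $y=1/(1-|x|)$. The move
from $b$ to $S_{b+1}-1$ is a step of the fixation line of \cite{Henard,GM}.

\begin{lemma}\label{lem:event}
Let $c\ge b\ge1$, with $b\ge2$ in {\rm(iii)} and {\rm(iv)}.
\begin{itemize}
\item[\rm(i)] $b\,\prob[J(c)=b]=c\,\prob[S_b=c]+\ex[V_c;\,J(c)=b]$.
\item[\rm(ii)] If $|x|<1$, then $\ex S_b\le by$ and
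\[
\prob[S_{b+1}=c+1]\le\prob[J(c)=b]\le y\,\prob[S_{b+1}=c+1].
\]
\item[\rm(iii)] If $|x|\le1/2$, then
\begin{gather*}
\gamma_b(x)\le\ex\Delta_b\le y\gamma_b(x),\qquad
\ex[V_b\Delta_{b+1}]\le(2+3b|x|)\,\ex V_b,\\
\ex[(b-J(b))^2]\le\ex\Delta_b^2\le2(1+4b|x|)\gamma_b(x)\le10\,b^2|x|^2.
\end{gather*}
\item[\rm(iv)] If $|x|<1$, define $\tilde d_b(x)$ by the last expression in
\eqref{eq:d} with $x_i$ replaced by $\tilde x_i=x_i/(x_i+1-|x|)$. Then
$\tilde d_b(x)\le y^2d_b(x)$, $\sum_{j\ge2}\tilde d_j(x)\le y$, and
\[
\sum_c\ex[V_c;\,J(c)=b]\le y\,(b+2)(b+1)\,\tilde d_b(x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The event $S_b=c$ means that $J(c)=b$ and particle $c$ merges with none
of its predecessors. When $J(c)=b$, exactly $b-V_c$ of the first $c$
particles remain alone. Now use exchangeability.

(ii) A blank particle increases $J$, and each particle is blank with
probability $1/y$, independently of its predecessors.

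(iii) Call a particle a repeat if it does not increase $J$. Then $\Delta_b$
is the number of repeats up to $S_b$, and $b-J(b)$ of these are among the
first $b$ particles. Each of the next $\Delta_b$ particles is a repeat with
conditional probability at most $|x|$. Hence
$\gamma_b(x)\le\ex\Delta_b\le\gamma_b(x)+|x|\,\ex\Delta_b$.

Repeats are coloured, so after any repeat the conditional mean number of
further repeats up to $S_b$ is at most $by|x|\le2b|x|$. Counting pairs of
repeats gives $\ex\Delta_b^2\le(1+4b|x|)\,\ex\Delta_b$.

Finally, condition on the positions of the first two particles of colour $i$.
The other particles stay independent, and each is coloured with probability
at most $|x|$. The conditional mean of $\Delta_{b+1}$ is therefore at most
$2+2(b+1)|x|$. Sum over $i$ and over positions not exceeding $b$.

(iv) The first two claims follow from $x_i\le\tilde x_i\le yx_i$. As in (ii),
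the sum in the third is at most $y\,\ex V_{S_{b+1}-1}$. A colour counted in
$V_{S_{b+1}-1}$ appears twice before the $(b+1)$th blank particle. For colour
$i$, the probability of this is the probability of at least two successes in
$b+2$ trials with parameter $\tilde x_i$. These probabilities add up to
$(b+2)(b+1)\tilde d_{b+2}(x)$, and $\tilde d_{b+2}\le\tilde d_b$.
\end{proof}

\section{Smoothness of the Green kernel}\label{sec:smooth}

Call a function $u$ on $\{k,k+1,\dots\}$ a {\it $k$-mixture} if
\[
u(b)=\binom bk\int_0^1z^{b-k}\,\mu(dz)
\]
for a finite positive measure $\mu$ on $[0,1]$.

\begin{lemma}\label{lem:mix}
Let $K_b$ be the number of blocks in the restriction to $\{1,\dots,b\}$ of an
exchangeable random partition of $\mathbb N$. Then $b\mapsto\prob[K_b=k]$ is
a $k$-mixture. In particular, so is $b\mapsto G(b,k)$ for $k\ge2$.
\end{lemma}

\begin{proof}
In Kingman's paintbox representation, let $m_i$ be the total frequency of the
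first $i$ blocks in order of appearance, with $m_i=1$ if there are fewer than
$i$ blocks. Given $m=(m_i)$, the sequence $(K_b)$ is a Markov chain which
stays at $i$ with probability $m_i$ and otherwise moves to $i+1$. Thus
\[
\prob[K_b=k\mid m]=h_{b-k}(m_1,\dots,m_k)\prod_{i<k}(1-m_i),
\]
where $h_j$ is the complete homogeneous symmetric polynomial.

We use the classical representation of $h_j$ as an average over a simplex.
Let $E_0,\dots,E_k$ be independent standard exponential variables with sum
$T$, and let $Z=T^{-1}\sum_{i=1}^km_iE_i\in[0,1]$. For fixed $m$ the
variables $Z$ and $T$ are independent, $\ex[(ZT)^j]=j!\,h_j$ and
$\ex T^j=(k+j)!/k!$. Hence $h_{b-k}=\binom bk\ex Z^{b-k}$, and averaging
over $m$ proves the first claim. For the second, apply it to the infinite
coalescent at time $t$ and integrate over $t$.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $u$ be a $k$-mixture and $r\ge1$ an integer with $2r\le b-k$ and
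$8kr^2\le b(b-k)$. Then
\[
u(b)\le\frac1r\sum_{|c-b|\le r}u(c),\qquad
|u(b+1)-u(b)|\le\frac2r\max_{|c-b|\le r}u(c).
\]
\end{corollary}

\begin{proof}
Moment sequences are log-convex. So for $1\le j\le c-k$
\[
\frac{u(c-j)+u(c+j)}2\ge u(c)\prod_{i=0}^{k-1}
\Bigl(1-\frac{j^2}{(c-i)^2}\Bigr)^{1/2}
\ge u(c)\Bigl(1-\frac{kj^2}{c(c-k)}\Bigr).
\]
Taking $c=b$ and summing over $j\le r$ gives the first bound. Let $U$ be the
maximum in the second bound and $s=u(b+1)-u(b)$. The case $j=1$ shows that
the second differences of $u$ are at least $-U/r^2$ for $|c-b|\le r$. Hence
$u(b+r)-u(b)\ge rs-U$ and $u(b)-u(b-r)\le rs+U$, so that $r|s|\le2U$.
\end{proof}

\section{An almost invariant measure}\label{sec:inv}

Fix $n>k\ge2$ and let $\eps$ be as in \eqref{eq:main}, so
$\eps n\le n-k\le2\eps n$. A circle marks quantities computed with $\nu$
restricted to $\{|x|\le\eps\}$. Thus $\gamma_b^\circ=\gamma_b[\eps]$ and
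$d_b^\circ=\int_{|x|\le\eps}d_b(x)\,\nu(dx)$. Put
\begin{gather*}
w_b=\frac b{\gamma_b^\circ}\,,\qquad M=\int_{|x|\le\eps}|x|^2\,\nu(dx),\qquad
\Theta=\int\min\Bigl\{1,\frac{|x|^2}{\eps^2}\Bigr\}\nu(dx),\\
\eta=\eps\Theta w_k,\qquad
\delta_k=\frac k{\gamma_k}+k\sum_{j\ge2}\frac{\nu\{|x|\ge1-1/j\}}{\gamma_{jk}}\,.
\end{gather*}
If there is no dust and \eqref{ass:T} holds, then $\delta_k\downarrow0$ by
dominated convergence. From the definitions and $\gamma_b^\circ\le b^2M$,
\begin{equation}\label{eq:triv}
M\le\eps^2\Theta,\qquad \nu\{|x|>\eps\}\le\Theta,\qquad
1/b\le Mw_b,\qquad k\eps\ge1/\eta .
\end{equation}
In this section $C$ and the constants in $O(\cdot)$ depend only on $\nu$. We
suppose that $\eta\le\eta_0$ for a small $\eta_0>0$ depending only on $\nu$.
In particular $k\ge\max\{4,2p\}$. Since $\Theta\ge\int|x|^2\nu(dx)$,
assumption \eqref{ass:R} gives
\begin{equation}\label{eq:y2}
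\int_{\{x_p>0,\ |x|>\eps\}}y^2\,\nu(dx)\le C\Theta .
\end{equation}

For a nonincreasing sequence $u\ge0$, with the convention $u_\infty=0$, an
$x$-event changes the measure $(u_b/b)$ by
\[
D_xu(b):=\sum_{c\ge b}\frac{u_c}c\,\prob[J(c)=b]-\frac{u_b}b .
\]
By Lemma~\ref{lem:event}(i), $D_xu=D_x^+u-D_x^-u$ with the nonnegative terms
\[
D_x^+u(b)=\frac1b\sum_{c\ge b}\frac{u_c}c\,\ex[V_c;\,J(c)=b],\qquad
D_x^-u(b)=\frac1b\,\ex[u_b-u_{S_b}].
\]
For $u=w$ these two terms nearly cancel after integration.

\begin{lemma}\label{lem:defect}
There are nonincreasing sequences $(e_b)$, $(e_b')$ such that for $b\ge k$
\[
\Bigl|\int_{|x|\le\eps}D_xw(b)\,\nu(dx)\Bigr|\le e_b,\qquad
\int_{|x|>\eps}D_x^+w(b)\,\nu(dx)\le e_b',
\]
and
\[
ke_k+\sum_{b>k}e_b\le CMw_k,\qquad ke_k'+\sum_{b>k}e_b'\le C\Theta w_k .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sumd} and the monotonicity properties stated after it,
\[
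d_b^\circ j\,\frac{b-1}{b+j}\le\frac1{w_{b+j}}-\frac1{w_b}\le d_b^\circ j,
\qquad \frac{b-1}{b+j}\le\frac{w_{b+j}}{w_b}\le1 .
\]
Hence $w_b-w_{b+j}=d_b^\circ w_b^2\,(j+O(j^2/b))$ for all $j\ge0$, and
Lemma~\ref{lem:event}(iii) yields
\[
\int_{|x|\le\eps}D_x^-w(b)\,\nu(dx)
=\frac{d_b^\circ w_b^2}b\bigl(\gamma_b^\circ+O(bM)\bigr)
=d_b^\circ w_b+O(Md_b^\circ w_b^2).
\]
Next, for $|x|\le\eps$,
\[
D_x^+w(b)=w_bd_b(x)\bigl(1+O(|x|+1/b)\bigr).
\]
The upper bound follows from Lemma~\ref{lem:event}(iv). For the lower bound
keep only the random index $c=b+\Delta_{b+1}$. It satisfies $J(c)=b$,
$V_c\ge V_b$ and $\gamma_b^\circ/\gamma_c^\circ\ge1-2\Delta_{b+1}/(b-1)$, so
Lemma~\ref{lem:event}(iii) applies. In view of $1/b\le Mw_b$ we can take
\[
e_b=CMd_b^\circ w_b^2+Cw_b\int_{|x|\le\eps}|x|\,d_b(x)\,\nu(dx),\qquad b\ge2.
\]
From $d_b^\circ w_b^2\le w_{b-1}-w_b$ and \eqref{eq:sumd} we get
$\sum_{b>k/2}e_b\le CMw_k$, which implies the claim about $(e_b)$.

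Now let $|x|>\eps$. If $x_p=0$, then $V_c<p$, and Lemma~\ref{lem:event}(i)
gives $\prob[J(c)=b]/c\le\prob[S_b=c]/(b-p)$. So $D_x^+w(b)\le2pw_k/b^2$. If
$x_p>0$, Lemma~\ref{lem:event}(iv) gives $D_x^+w(b)\le Cw_ky\tilde d_b(x)$.
Both majorants are nonincreasing in $b$, and their sums over $b\ge2$ are at
most $Cw_k$ and $Cw_ky^2$. Integrate them using \eqref{eq:triv} and
\eqref{eq:y2}.
\end{proof}

Our aim is to show that $f(n)$ is close to $1$, where
\[
f(b)=\gamma_k^\circ\,G(b,k)\quad(b\ge k),\qquad f(b)=0\quad(b<k).
\]
Put $n^*=2n-k$ and $\Sigma(m)=\sum_{b\le m}f(b)$. For $b\le m$ and $t\ge1$ let
\[
\pi_m(b)=\sum_{c>m}\frac{Q^\circ(c,b)}{\gamma_c^\circ}\,,\qquad
\sigma_b(t)=\frac1{\gamma_b^\circ}\int_{|x|\le\eps}
\ex[\Delta_{b+1};\,\Delta_{b+1}\le t]\,\nu(dx).
\]
The measure $\pi_m$ plays the role of the stationary undershoot at level $m$.
Since $J(c)\le m$ exactly when $c\le m+\Delta_{m+1}$,
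Lemma~\ref{lem:event}(iii) shows that
\begin{equation}\label{eq:mass}
\sum_{b=1}^m\pi_m(b)=\int_{|x|\le\eps}\ex\sum_{j=1}^{\Delta_{m+1}}
\frac1{\gamma^\circ_{m+j}}\ \nu(dx)=1+O(Mw_m).
\end{equation}

\begin{lemma}\label{lem:balance}
For $m\le n^*$, and for integers $l\ge k$, $1\le t\le l$ with $l+t\le n^*$,
\begin{equation}\label{eq:averages}
\Sigma(m)\le C\eps m,\qquad \sum_{b=l}^{l+t}\sigma_b(t)f(b)\le Ct .
\end{equation}
Moreover, $\sum_{b\le n}\pi_n(b)f(b)$ equals $1+O(\eta)$ if $n<2k$, and
$1+O(\delta_k)$ if $n\ge2k$.
\end{lemma}

\begin{proof}
For this proof, switch off the events with $|x|>\eps$ in the states above
$n^*$. This does not change $f$ on $[1,n^*]$. The generator of the chain,
applied to $f$, gives $-\gamma_k^\circ$ at $k$ and $0$ elsewhere. Multiply
this relation at $c$ by $1/\gamma_c^\circ$, sum over $k\le c\le m$, and
collect the coefficients of $f(b)$. With $m'=\min\{m,n^*\}$ and
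$u_b=w_b\ind(b\le m')$ we get, for every $m\ge k$,
\begin{equation}\label{eq:balance}
\begin{split}
\sum_{b=k}^m\pi_m(b)f(b)=1&+\sum_{b=k}^mf(b)\int_{|x|\le\eps}D_xw(b)\,\nu(dx)\\
&+\sum_{b=k}^{m'}f(b)\int_{|x|>\eps}\bigl(D_x^+u(b)-D_x^-u(b)\bigr)\,\nu(dx).
\end{split}
\end{equation}
Let $A$ be the supremum of the left side over $m\ge k$. It is finite by
\eqref{eq:mass}, because $f$ is bounded.

Take any $l\ge k$ and $1\le t\le l$. For $l\le b\le l+t$,
Lemma~\ref{lem:event}(ii) and $\gamma_{2b}^\circ\le6\gamma_b^\circ$ give
\[
\sum_{m=b}^{l+2t-1}\pi_m(b)\ge\sum_{j\le t}
\frac{j\,Q^\circ(b+j,b)}{\gamma^\circ_{b+j}}\ge\frac{\sigma_b(t)}6 .
\]
Therefore $\sum_{b=l}^{l+t}\sigma_b(t)f(b)\le12At$. If
$t=\lceil\eps l\rceil$, then $\sigma_b(t)\ge1-CMw_k/\eps\ge1/2$ on this
interval, by Lemma~\ref{lem:event}(iii). Covering $[k,m]$ by consecutive
intervals of this kind shows that $\Sigma(m)\le CA(m-k+\eps k)$. Thus
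$\Sigma(m)\le CAm$ for all $m$. Also $\Sigma(m)\le CA\eps m$ for $m\le n^*$,
because $n^*-k\le4\eps k$ when $\eps<1/2$.

Summation by parts and Lemma~\ref{lem:defect} now give
\[
\sum_{b\ge k}e_bf(b)+\sum_{b=k}^{n^*}e_b'f(b)
\le CA\,(Mw_k+\eps\Theta w_k)\le CA\eta .
\]
As $D_x^+u\le D_x^+w$ and $D_x^-u\ge0$, identity \eqref{eq:balance} implies
$A\le1+CA\eta$. So $A\le2$, and \eqref{eq:averages} is proved.

It remains to bound the term with $D_x^-u$ in \eqref{eq:balance} for $m=n$.
If $n<2k$, it is at most $\Theta w_k\Sigma(n)/k\le C\eta$. Let $n\ge2k$, so
that $\eps=1/2$. On $[k,\infty)$ the sequence $u$ is a combination of the
indicators $\ind(b\le i)$, $i\ge k$, with the weights $u_i-u_{i+1}\ge0$. For
one such indicator, Markov's inequality and $\Sigma(m)\le Cm$ give
\begin{align*}
\sum_{b=k}^i\frac{f(b)}b\,\prob[S_b>i]
&\le\sum_{b=k}^if(b)\min\Bigl\{\frac1b,\frac yi\Bigr\}
\le C+C\log\min\Bigl\{\frac ik,y\Bigr\}\\
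&\le C+C\sum_{2\le j\le y}\frac{\ind(jk\le i)}j\,,
\end{align*}
where $y=\infty$ is allowed. Summing with the weights,
\[
\sum_{b=k}^nf(b)D_x^-u(b)\le Cw_k+C\sum_{2\le j\le y}\frac{w_{jk}}j .
\]
For $b\ge k$ we have
$\gamma_b-\gamma_b^\circ\le\Theta b\le2\eta\gamma_b^\circ$, hence
$w_b\le2b/\gamma_b$. Integration over $\{|x|>1/2\}$ therefore gives
$O(\delta_k)$. In this case also $\eta=O(\delta_k)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\zeta=(\eps\Theta w_n)^{1/3}\le\eta^{1/3}$ and
$t=\lceil\zeta\eps n\rceil$. Some weighted average of the values $f(b)$,
$n-t<b\le n$, equals $1+O(\zeta+\eta)$ if $n<2k$, and $1+O(\zeta+\delta_k)$
if $n\ge2k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:event}(ii) and (iii), for $1\le b<n$,
\begin{equation}\label{eq:pitail}
\pi_n(b)\le\frac2{\gamma_n^\circ}\int_{|x|\le\eps}
\prob[\Delta_{b+1}>n-b]\,\nu(dx)
\le\frac{CnMw_n}{(n-b)^2}\le\frac{C\zeta^3\eps n}{(n-b)^2}\,.
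\end{equation}
Together with $\Sigma(n)\le C\eps n$ this gives
$\sum_{b\le n-t}\pi_n(b)(1+f(b))\le C\zeta$. By \eqref{eq:mass} and
Lemma~\ref{lem:balance}, weights proportional to $\pi_n(b)$ will do.
\end{proof}

\section{The Green kernel at infinity}\label{sec:inf}

\begin{thm}\label{thm:inf}
Suppose that there is no dust and that \eqref{ass:R} and \eqref{ass:T} hold.
Then $g(\infty,k)=\lim_{n\to\infty}g(n,k)$ exists for every $k$, and
\[
g(\infty,k)=\frac{\la_k}{\gamma_k}\bigl(1+O(\delta_k)\bigr)
\sim\frac{\la_k}{\gamma_k}\qquad(k\to\infty).
\]
For $\Lambda$-coalescents without dust, \eqref{ass:T} is necessary for this
asymptotic equivalence.
\end{thm}

\begin{proof}
Take $n\ge2k$. Then $\eps=1/2$, the function $f$ does not depend on $n$, and
$\eta\le\eta_0$ once $k$ is large. Fix such a $k$. Since $f$ is bounded,
Corollary~\ref{cor:smooth} gives $|f(b+1)-f(b)|=O(1/b)$, with a constant
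depending on $k$. In Lemma~\ref{lem:local} we have $\zeta\to0$ as
$n\to\infty$, so the average there is $f(n)+o(1)$. Hence
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}|\gamma_k^\circ G(n,k)-1|\le C\delta_k .
\end{equation}
Also $\gamma_k/\gamma_k^\circ=1+O(\delta_k)$. It remains to prove convergence.

The chain started at $n>m$ enters $[1,m]$ at $b$ with probability
\[
\pi_{n,m}(b)=\sum_{c>m}G(n,c)Q(c,b).
\]
For large $m$, Fatou's lemma and \eqref{eq:limsup} give
$\liminf_n\pi_{n,m}(b)\ge(1-C\delta_m)\pi_m(b)$. Since $\pi_{n,m}$ is a
probability measure, \eqref{eq:mass} implies
\begin{equation}\label{eq:entrance}
\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{b\le m}|\pi_{n,m}(b)-\pi_m(b)|=0 .
\end{equation}
For any $k\le m$ we have $g(n,k)=\sum_b\pi_{n,m}(b)g(b,k)$. So $g(n,k)$ is a
Cauchy sequence in $n$.

For the last assertion apply Fatou's lemma to $\sum_kG(n,k)Q(k,1)=1$, and
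note that $Q(k,1)\ge\frac14\nu\{|x|\ge1-1/k\}$ when there is only one colour.
\end{proof}

\begin{remark*}
The order of the error is attained. For the Bolthausen--Sznitman coalescent
$\gamma_k=k\sum_{j=2}^k1/j$ and $\delta_k\asymp1/\log k$. The formula
$G(\infty,k)=\int_0^1z^{k-1}|\log(1-z)|^{-1}dz$ of \cite{MoBS,Henard} gives
$1-\gamma_kG(\infty,k)\sim1/\log k$.
\end{remark*}

\begin{remark*}
The last collision involves $k$ particles with probability $G(n,k)Q(k,1)$,
and more than $m$ particles with probability $\pi_{n,m}(1)$. By
\eqref{eq:pitail} and \eqref{eq:entrance}, its size therefore has a proper
limit law, with weights $(1+O(\delta_k))\,Q(k,1)/\gamma_k$. In the absence of
dust this extends \cite[Theorem~2]{KSW} to simultaneous collisions.
\end{remark*}

\section{The strong renewal theorem}\label{sec:main}

We now let $n$ and $k$ grow together.

\begin{thm}\label{thm:main}
Assume \eqref{ass:R}. Consider a sequence of pairs $n>k$ with $k\to\infty$,
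and let $\eps=\min\{1/2,(n-k)/n\}$. If $n\ge2k$ infinitely often, assume also
\eqref{ass:T}. Suppose that
\begin{equation}\label{cond:A}
\frac{k\eps}{\gamma_k[\eps]}\int\min\Bigl\{1,\frac{|x|^2}{\eps^2}\Bigr\}
\,\nu(dx)\to0,
\end{equation}
and that
\begin{equation}\label{cond:B}
\liminf\frac{\gamma_n[\eps']}{\gamma_n[\eps]}>0\qquad
\text{for some }\ \eps'=o\bigl(\sqrt{\eps/k}\,\bigr).
\end{equation}
Then
\[
g(n,k)\sim\frac{\la_k}{\gamma_k[\eps]}\,.
\]
\end{thm}

\begin{remark*}
Suppose there is no dust and $\liminf n/k>1$. Then \eqref{cond:A} is
automatic and $\gamma_k[\eps]\sim\gamma_k$. So under \eqref{ass:R} and
\eqref{ass:T} we have $g(n,k)\sim\la_k/\gamma_k$ as soon as events of size
$o(k^{-1/2})$ supply a positive fraction of $\gamma_n$.
Proposition~\ref{prop:sharp} shows that this scale is the best possible for
general measures. We do not claim that \eqref{cond:B} is necessary for each
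particular measure.
\end{remark*}

\begin{corollary}\label{cor:rv}
In a $\Lambda$-coalescent let $k\to\infty$ and $n-k\to\infty$ in any manner.
\begin{itemize}
\item[\rm(i)] If $\Lambda([0,s])$ varies regularly at $0$ with index
$\alpha\in[0,1)$, then $g(n,k)\to1-\alpha$.
\item[\rm(ii)] If $\Lambda([0,s])\sim As$ with $A>0$ and \eqref{ass:T} holds,
then $g(n,k)\sim1/\log\min\{k,n-k\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Note that $k\eps\asymp\min\{k,n-k\}\to\infty$. Put $F(s)=\Lambda([0,s])$ and
$\mu_i=\int(1-s)^{i-1}\Lambda(ds)$. Then $\la_k=\sum_{i<k}i\mu_i$ and
$\gamma_k=\sum_{i<k}(k-i)\mu_i$, see \cite[Section~2]{GY}. By the Abelian
theorem $\mu_i\sim\Gamma(1+\alpha)F(1/i)$, where $\alpha=1$ in case (ii).

(i) It follows that $\la_k/\gamma_k\to1-\alpha$ and
$\gamma_b\asymp b^2F(1/b)\asymp\gamma_b[1/b]$. This gives \eqref{ass:T}, and
\eqref{cond:B} with $\eps'=1/n$. By Karamata's theorem both $\eps\Theta$ and
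$(\gamma_k-\gamma_k[\eps])/k$ are $O(F(\eps)/\eps)$, which is $o(kF(1/k))$.
So $\gamma_k[\eps]\sim\gamma_k$ and \eqref{cond:A} holds.

(ii) Here $\la_k\sim Ak$ and $\eps\Theta=O(1)$. For $s\le1/2$ we have
$\gamma_b[s]\sim Ab\log(bs)$ as $bs\to\infty$. This gives \eqref{cond:A}, and
\eqref{cond:B} with $\eps'=(k\eps)^{1/3}/k$.
\end{proof}

In case (i), take any sets $B_n\subset\{2,\dots,n\}$ with $\#B_n\to\infty$.
Two states $c>b$ are both visited with probability $g(n,c)g(c,b)$. By
Chebyshev's inequality, the number of collisions that start from a state in
$B_n$ is asymptotic to $(1-\alpha)\#B_n$ in probability. The law of large
numbers of \cite{GY} is the case $B_n=\{2,\dots,n\}$.

\smallskip
We turn to the proof of Theorem~\ref{thm:main} and assume its hypotheses.
Condition \eqref{cond:A} says that $\eta\to0$, so Section~\ref{sec:inv}
applies and $k\eps\to\infty$. By Lemma~\ref{lem:local} it suffices to show
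that $f$ is nearly constant just below $n$. We use three lengths,
\[
h=\lceil50(1+n\eps')\rceil,\qquad
r=\Bigl\lfloor\frac1{12}\sqrt{\frac{n(n-k)}k}\Bigr\rfloor,\qquad
\ell=\Bigl\lfloor\frac{n-k}2\Bigr\rfloor .
\]
Since $r\asymp n\sqrt{\eps/k}$ and $\ell\asymp\eps n$, they satisfy $h=o(r)$
and $r=o(\ell)$. Also $\eps'=o(\eps)$. Let $R=(n-\ell,n]$ and
$\bar\gamma=\gamma_n^\circ$, and note that
\begin{equation}\label{eq:rare}
\ell\,\Theta/\bar\gamma\le\eta .
\end{equation}
From now on $C$ may also depend on the lower limit in \eqref{cond:B}, and all
claims are made for pairs far enough along the sequence. We write $\prob_b$
and $\mathbb E_b$ for the chain started at $b$.

\begin{lemma}\label{lem:lip}
For $b\in R$ we have $f(b)\le C$ and $|f(b+1)-f(b)|\le C/r$. From any initial
state, the mean time spent in an interval $I\subset R$ of length $t$ is at
most $C(t+h)/\bar\gamma$. The last bound remains true if some transitions
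longer than $h$ are removed from the chain.
\end{lemma}

\begin{proof}
Let $n/4\le b\le2n$ and $|x|\le\eps'$. By Lemma~\ref{lem:event}(iii), values
exceeding $h$ contribute at most half of the mean of $\Delta_{b+1}$, and at
most half of the mean of $b-J(b)$. Since $\gamma_b(x)\asymp\gamma_n(x)$
uniformly in $x$, condition \eqref{cond:B} gives
\begin{equation}\label{eq:short}
\sigma_b(h)\ge1/C,\qquad \sum_{j\le h}j\,Q(b,b-j)\ge\bar\gamma/C .
\end{equation}
By \eqref{eq:averages}, the sum of $f$ over any interval of length $2r$ in
$[n-\ell-2r,n+2r]$ is at most $Cr$. Corollary~\ref{cor:smooth} applies at
every $b$ with $b-k\ge(n-k)/4$. Its first bound gives $f\le C$ on
$[n-\ell-r,n+r]$, and its second bound then controls the increments.

Let $\psi(b)$ be the point of $[\min I-h,\max I]$ nearest to $b$. The process
$\psi(N_s)$ is nonincreasing and falls by at most $t+h$ in total. By
\eqref{eq:short} it falls at mean rate at least $\bar\gamma/C$ while
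$N_s\in I$, and only jumps of length at most $h$ are needed for this.
\end{proof}

Below $R$ we have no uniform bound on $f$. The next lemma shows that long
jumps contribute little all the same.

\begin{lemma}\label{lem:long}
Fix $0<\tau<1$, put $s=\lceil\tau\ell\rceil$ and
$H(c)=\sum_{b\le c-s}Q(c,b)(1+f(b))$. Then
\[
\max_{b\in R}\ \mathbb E_b\int_0^\infty H(N_t)\,\ind(N_t\in R)\,dt\to0 .
\]
\end{lemma}

\begin{proof}
Here $C$ may depend on $\tau$. Let $\eps_1=s/(6n)$. Then
$\eps/C\le\eps_1\le\eps$, so
$\int\min\{1,|x|^2/\eps_1^2\}\,\nu(dx)\le C\Theta$.

A jump of length at least $s$ needs at least $s$ coloured particles. For
$|x|\le\eps_1$ and $c\le n$ its probability is at most
$(en|x|/s)^s\le2^{2-s}|x|^2/\eps_1^2$. On $[1,n]$ we have
$f\le\Sigma(n)\le C\ell$, and $\ell\,2^{-s}$ is bounded. Therefore, for
$c\in R$,
\[
H(c)\le C\Theta+u(c),\qquad u(c):=\int_{|x|>\eps_1}\ex f(J(c))\,\nu(dx).
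\]
The term $C\Theta$ contributes $O(\eta)$, by Lemma~\ref{lem:lip} and
\eqref{eq:rare}.

An $x$-event followed by the coalescent run for time $t$ produces an
exchangeable partition. So $u$ is a $k$-mixture, by Lemma~\ref{lem:mix}. Cut
$R$ into intervals of length $r$, the last one possibly shorter. The mean
time in each is at most $Cr/\bar\gamma$. Bounding the maximum of $u$ on each
interval by Corollary~\ref{cor:smooth}, we see that $u$ contributes at most
$(C/\bar\gamma)\sum_{c\le m}u(c)$, where $m=n+r$.

Lemma~\ref{lem:event}(ii) gives
$\sum_{c\le m}\prob[J(c)=b]\le y\,\prob[J(m)\ge b]$ for $|x|<1$. By
\eqref{eq:averages},
\[
\sum_{c\le m}\ex f(J(c))\le y\,\ex\Sigma(J(m))
\le C\eps y\,\ex[J(m);\,J(m)\ge k].
\]
This is always at most $C\eps ym$. If $x_p=0$ it is at most $C\eps m$,
because $J(m)\ge k\ge2p$ then implies that $J(m)$ is at most twice the number
of blank particles. If $x_p=0$ and $|x|=1$, the left side vanishes. Using
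\eqref{eq:y2}, and $y\le2$ for $|x|\le\eps$, we obtain
$\sum_{c\le m}u(c)\le C\Theta\ell$. By \eqref{eq:rare} the contribution of
$u$ is $O(\eta)$.
\end{proof}

The following estimate is an analogue of Bloomfield's lower bound for renewal
sequences \cite{Bloomfield}. Let $T_m$ be the first time when $N_t\le m$.

\begin{lemma}\label{lem:hit}
There is a constant $\varkappa\in(0,1)$ such that
$\prob_b[N_{T_m}\ge m-h]\ge\varkappa$ whenever $m,b\in R$ and $m<b$.
\end{lemma}

\begin{proof}
For $c>m$ let $q(c)$ be the rate of jumps from $c$ to states below $m-h$. Let
$\tilde N$ be the chain with these jumps removed, and $\tilde T$ its entrance
time to $[1,m]$. By Jensen's inequality the probability in question is
\[
\mathbb E_b\exp\Bigl(-\int_0^{\tilde T}q(\tilde N_t)\,dt\Bigr)
\ge\exp\Bigl(-\mathbb E_b\int_0^{\tilde T}q(\tilde N_t)\,dt\Bigr).
\]
Let $m+(i-1)h<c\le m+ih$ and $c\le n$. A removed jump from $c$ is longer than
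$ih$. Since $c-J(c)$ is nondecreasing in $c$,
\[
q(c)\le\Theta+\sum_{j>ih}Q^\circ(n,n-j).
\]
By Lemma~\ref{lem:lip}, the last expectation is therefore at most
\[
\frac{C\ell\,\Theta}{\bar\gamma}
+\frac{Ch}{\bar\gamma}\sum_{i\ge1}\sum_{j>ih}Q^\circ(n,n-j)\le C\eta+C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $L\ge1$ and let $s=\lceil\ell/(2L)\rceil$. For $0\le i\le L$
put $m_i=n-\ell+is$ and $R_i=(m_i,n]$. Write $\osc_If=\max_If-\min_If$.

Let $i<L$ and $b\in R_{i+1}$, and let $X$ be the state in which the chain
started at $b$ enters $[1,m_{i+1}]$. As $m_{i+1}>k$, we have
$f(b)=\ex f(X)$. The event $X\notin R_i$ requires a jump of length at least
$s$ from a state in $R$. So by Lemma~\ref{lem:long}
\[
\ex[1+f(X);\,X\notin R_i]=o(1),
\]
uniformly in $b$. By Lemma~\ref{lem:hit}, with probability at least
$\varkappa$ the state $X$ lies in $[m_{i+1}-h,m_{i+1}]\subset R_i$. On that
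interval $f=f(m_{i+1})+O(h/r)$, by Lemma~\ref{lem:lip}. Since $f\le C$ on
$R$, it follows that
\[
f(b)=\varkappa f(m_{i+1})+(1-\varkappa)v_b+o(1),\qquad
\min_{R_i}f\le v_b\le\max_{R_i}f .
\]
Thus $\osc_{R_{i+1}}f\le(1-\varkappa)\osc_{R_i}f+o(1)$. The interval $R_L$
contains $I=(n-\ell/3,n]$, so
\[
\limsup\,\osc_If\le C(1-\varkappa)^L .
\]
The constants $C$ and $\varkappa$ do not depend on $L$, hence
$\osc_If\to0$.

The interval in Lemma~\ref{lem:local} has length $o(\ell)$, so the average
there is $f(n)+o(1)$. This average tends to $1$. Indeed
$\zeta^3\le\eta\to0$, and if $n\ge2k$ infinitely often, then \eqref{cond:A}
excludes dust and \eqref{ass:T} gives $\delta_k\to0$. Therefore
$f(n)=\gamma_k[\eps]\,g(n,k)/\la_k\to1$.
\end{proof}

Finally we show that events only slightly larger than $k^{-1/2}$ can make the
chain avoid a positive fraction of the states.

\begin{prop}\label{prop:sharp}
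There is a $\Lambda$-coalescent which comes down from infinity and has the
following property. For every sequence $\omega_n\to\infty$ there are pairs
$(n,k)$ with $k\to\infty$ and $2k\le n\le4k$ such that \eqref{cond:A} holds
and $\gamma_n[\omega_n/\sqrt n\,]\sim\gamma_n$, but
$g(n,k)=o(\la_k/\gamma_k)$.
\end{prop}

\begin{proof}
Let $z_1=1/2$ and $z_{i+1}=z_i^{10}$, and let $\Lambda$ have mass
$\sqrt{z_i}$ at $z_i$. For $b\ge2/z_i$ we have
$\gamma_b\ge b/(2\sqrt{z_i})$. Hence
$\sum_b1/\gamma_b\le C+C\sum_i\sqrt{z_i}\log(1/z_{i+1})<\infty$. So the
coalescent comes down from infinity, and \eqref{cond:A} holds for $n\ge2k$.

Write $z=z_i$ and let $i\to\infty$. Choose $n$ so that $nz^2\to\infty$,
slowly enough that $z\sqrt n\le\omega_n$ and $n\le z^{-9/4}$. The $z$-events
have rate $z^{-3/2}$. The larger atoms have total rate $O(z^{-3/20})$, and
the smaller ones cause collisions among $n$ particles at rate
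$O(n^2z^5)=o(1)$. Uniformly in $n/4\le b\le n$ we get $\la_b\sim z^{-3/2}$
and $\gamma_b\sim\gamma_b[z]\sim bz^{-1/2}$.

With probability tending to $1$, the first $\lceil2/z\rceil$ of the
$z$-events precede all other collisions. Consider the system driven by
$z$-events alone. After $j$ events it consists of $U_j$ particles that were
never coloured and at most $j$ others. The sequence $U_j/(1-z)^j$ is a
martingale with variance $O(n)$ for $j\le\lceil2/z\rceil$. Both $\sqrt n$ and
$1/z$ are $o(nz)$, and $(1-z)^{2/z}\le e^{-2}<1/4$. By Doob's inequality,
with probability tending to $1$ the chain avoids the set
\[
B=\{k\in[n/4,n/2]:\ |k-n(1-z)^j|>nz/20\ \text{ for all }j\ge0\}.
\]
Each jump from $[n/4,n/2]$ is longer than $nz/8$ with probability at least
$1/2$. So from any initial state the mean number of visits to this interval
is $O(1/z)$, and the Markov property gives $\sum_{k\in B}g(n,k)=o(1/z)$. On
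the other hand $\#B\asymp n$, whence $\sum_{k\in B}\la_k/\gamma_k\asymp1/z$.
A state $k\in B$ minimising $g(n,k)\gamma_k/\la_k$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} J.~Berestycki, N.~Berestycki and J.~Schweinsberg, Small-time
behavior of beta coalescents, {\it Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 44} (2008), 214--238.

\bibitem{Bloomfield} P.~Bloomfield, Lower bounds for renewal sequences and
$p$-functions, {\it Z. Wahrsch. Verw. Gebiete} {\bf 19} (1971), 271--273.

\bibitem{CD} F.~Caravenna and R.~Doney, Local large deviations and the strong
renewal theorem, {\it Electron. J. Probab.} {\bf 24} (2019), paper 72.

\bibitem{DK} C.~S. Diehl and G.~Kersting, Tree lengths for general
$\Lambda$-coalescents and the asymptotic site frequency spectrum around the
Bolthausen--Sznitman coalescent, {\it Ann. Appl. Probab.} {\bf 29} (2019),
2700--2743.

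\bibitem{Erickson} K.~B. Erickson, Strong renewal theorems with infinite
mean, {\it Trans. Amer. Math. Soc.} {\bf 151} (1970), 263--291.

\bibitem{GM} F.~Gaiser and M.~M\"ohle, On the block counting process and the
fixation line of exchangeable coalescents, {\it ALEA} {\bf 13} (2016),
809--833.

\bibitem{GY} A.~Gnedin and Yu.~Yakubovich, On the number of collisions in
$\Lambda$-coalescents, {\it Electron. J. Probab.} {\bf 12} (2007),
1547--1567; arXiv:0704.3902.

\bibitem{Henard} O.~H\'enard, The fixation line in the $\Lambda$-coalescent,
{\it Ann. Appl. Probab.} {\bf 25} (2015), 3007--3032.

\bibitem{KSW} G.~Kersting, J.~Schweinsberg and A.~Wakolbinger, The size of
the last merger and time reversal in $\Lambda$-coalescents, {\it Ann. Inst.
H. Poincar\'e Probab. Statist.} {\bf 54} (2018), 1527--1555.

\bibitem{Korshunov} D.~Korshunov, The key renewal theorem for a transient
Markov chain, {\it J. Theoret. Probab.} {\bf 21} (2008), 234--245.

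\bibitem{Limic} V.~Limic, On the speed of coming down from infinity for
$\Xi$-coalescent processes, {\it Electron. J. Probab.} {\bf 15} (2010),
217--240.

\bibitem{MoBS} M.~M\"ohle, Asymptotic hitting probabilities for the
Bolthausen--Sznitman coalescent, {\it J. Appl. Probab.} {\bf 51A} (2014),
87--97.

\bibitem{MoBeta} M.~M\"ohle, On hitting probabilities of beta coalescents and
absorption times of coalescents that come down from infinity, {\it ALEA}
{\bf 11} (2014), 141--159.

\bibitem{MS} M.~M\"ohle and S.~Sagitov, A classification of coalescent
processes for haploid exchangeable population models, {\it Ann. Probab.}
{\bf 29} (2001), 1547--1562.

\bibitem{Pitman} J.~Pitman, Coalescents with multiple collisions, {\it Ann.
Probab.} {\bf 27} (1999), 1870--1902.

\bibitem{Sagitov} S.~Sagitov, The general coalescent with asynchronous
mergers of ancestral lines, {\it J. Appl. Probab.} {\bf 36} (1999),
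1116--1125.

\bibitem{SchCDI} J.~Schweinsberg, A necessary and sufficient condition for
the $\Lambda$-coalescent to come down from infinity, {\it Electron. Comm.
Probab.} {\bf 5} (2000), 1--11.

\bibitem{SchXi} J.~Schweinsberg, Coalescents with simultaneous multiple
collisions, {\it Electron. J. Probab.} {\bf 5} (2000), paper 12.

\end{thebibliography}

\end{document}
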